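\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}

\begin{document}

\begin{center}
{\Large\sc The Quadrilateral Lattice and its Continuous Limits:}

{\Large\sc Flexibility, Rigidity and the Symmetric Reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
An $N$-dimensional quadrilateral lattice is fixed by its two-dimensional
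initial surfaces, and its smooth continuous limits are conjugate nets. We show
that nevertheless, for every $N$, \emph{every} $C^1$ map of the $N$-cube or of
the $N$-torus is a limit of quadrilateral lattices, with uniform convergence of
the first difference quotients. The lattices are global and explicit, and their
cells are convex polytopes when the map is an embedding. The same construction
shows that smooth conjugate nets are $C^1$-dense among all maps. A smooth map
of the cube is approximated at mesh size $h$ with error $O(h^\gamma)$ for every
$\gamma<1/3$, and a polynomial map with error $O(h^{1/3})$. We prove that the
exponent $1/3$ cannot be improved for any map that is not conjugate. As a
consequence, a $C^1$-small change of the initial surfaces can steer the solution
of the initial value problem to any smooth map with the same initial values. We
finally show that the approximating lattices can be chosen inside the symmetric
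reduction.
\end{abstract}

\section{Quadrilateral Lattices and their Limits}

\subsection{The quadrilateral lattice}

Let $N\ge2$ and $h>0$. We consider maps $\bx$ from $(h\ZZ)^N$, or from a box in
it, to $\RR^M$. The shift by $h$ in the $j$-th direction is denoted by $T_j$,
and $\delta_j=(T_j-1)/h$.

\begin{Def}
The map $\bx$ is a quadrilateral lattice (QL) if the points $\bx$, $T_i\bx$,
$T_j\bx$, $T_iT_j\bx$ are coplanar for all $i\ne j$.
\end{Def}

For $N=2$ the notion goes back to Sauer \cite{Sauer}. Doliwa and Santini
\cite{DS97} introduced it in every dimension and described it by the system
\begin{equation}\label{eq:lin}
\delta_j\bx=(T_jH_j)\bX_j,\qquad \delta_j\bX_i=(T_jQ_{ij})\bX_j,\quad i\ne j,
\end{equation}
whose compatibility conditions are the discrete Darboux equations of
\cite{BK}. Their solution of the initial value problem \cite[Theorem~1]{DS99}
says that a generic QL is determined by its \emph{initial surfaces}, its
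restrictions to the $N(N-1)/2$ coordinate planes. A generic QL with $n^N$ cells
therefore depends on only $O(n^2)$ parameters.

\begin{Def}
A $C^2$ map $\ff$ is conjugate if
$\partial_i\ff\wedge\partial_j\ff\wedge\partial_i\partial_j\ff=0$ for $i\neq j$.
By a conjugate net we mean a $C^\infty$ map $\bx$ satisfying
\begin{equation}\label{eq:net}
\partial_j\bx=H_j\bX_j,\qquad \partial_j\bX_i=\beta_{ij}\bX_j,\quad i\ne j,
\end{equation}
with smooth $\bX_j$, $\beta_{ij}$ and $H_j\neq0$. Such a map is conjugate.
\end{Def}

\subsection{The continuous limit}

The passage from quadrilateral lattices to conjugate nets, formal in
\cite{DS99}, was made rigorous by Bobenko, Matthes and Suris \cite{BMS} (see
also \cite{BS}). They proved that, if the Goursat data converge in $C^\infty$ at
the rate $O(h)$, then on a sufficiently small cube the lattices converge in the
same sense to a conjugate net, and that every conjugate net arises locally in
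this way. Conversely, a limit is clearly conjugate whenever the difference
quotients converge up to second order. In agreement with this, meshes with
planar quadrilateral faces are designed in practice along conjugate directions
\cite{Liu,ZSW}.

We determine the limits when only the first difference quotients converge. We
know of no published answer to this question. Let $I=[0,1]^N$, $h=1/n$ and
$I_h=I\cap(h\ZZ)^N$. For $\bx:I_h\to\RR^M$ and $\ff\in C^1(I,\RR^M)$ put
\[
\|\bx-\ff\|_h=\max|\bx-\ff|+\max_j\max|\delta_j\bx-\partial_j\ff|,
\]
\[
[\delta\bx]_\alpha=\max_j\max_{u\ne u'}
\frac{|\delta_j\bx(u)-\delta_j\bx(u')|}{|u-u'|^\alpha},
\]
where the maxima run over the points of $I_h$ at which the terms are defined.

\begin{Def}
A map is separable, with $\ell$ terms, if it has the form
\begin{equation}\label{eq:sep}
\ff(u)=\sum_{r=1}^{\ell}\mathbf v_r\,\varphi_{r1}(u_1)\cdots\varphi_{rN}(u_N),
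\qquad \mathbf v_r\in\RR^M,\quad\varphi_{rj}\in C^\infty(\RR).
\end{equation}
We denote by $K$ a bound for $|\mathbf v_r|$ and for $|\varphi_{rj}|$,
$|\varphi_{rj}'|$, $|\varphi_{rj}''|$ on $[0,3]$.
\end{Def}

All polynomial and trigonometric polynomial maps are separable. No differential
condition is imposed on $\ff$ in the following theorem.

\begin{Theo}[Flexibility]\label{th:flex}
Let $\ff$ be separable with $\ell$ terms, and let $\nu=1+(2N+1)(N+1)\ell$. There
is a constant $C$ with the following properties.

i) For every $h=1/n\le1/C$ there is a QL $\bx:I_h\to\RR^M$ which coincides with
$\ff$ on $I\cap(\eps\ZZ)^N$, where $\eps=\nu h$, and satisfies
\[
\|\bx-\ff\|_h\le Ch^{1/3},\qquad[\delta\bx]_{1/3}\le C .
\]
In this part one can take $C=(2+\ell+K)^{C_N}$, with $C_N$ depending only on $N$.

ii) For every $0<\eps\le1/C$ there is a conjugate net $\bx:I\to\RR^M$ which
coincides with $\ff$ on $I\cap(\eps\ZZ)^N$ and satisfies
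\[
\|\bx-\ff\|_{C^{1,\alpha}}\le C\eps^{1/3-\alpha},\qquad0\le\alpha\le1/3 .
\]

iii) If all $\varphi_{rj}$ have period $1$ and $1/\eps$ is an integer, then in
both cases $\bx$ extends to a lattice, or a net, of period $1$ in every variable.
\end{Theo}

\begin{Cor}\label{cor:dense}
For every $\ff\in C^1(I,\RR^M)$ there are quadrilateral lattices $\bx^h$ with
$\|\bx^h-\ff\|_h\to0$ as $h=1/n\to0$, and there are conjugate nets converging to
$\ff$ in $C^1$. The same holds, along a sequence of mesh sizes, for maps of the
torus $\RR^N/\ZZ^N$ and closed lattices and nets. If $\ff\in C^\infty(I,\RR^M)$
and $\gamma<1/3$, one can achieve $\|\bx^h-\ff\|_h=O(h^\gamma)$.
\end{Cor}

\begin{Cor}\label{cor:convex}
If $\ff:I\to\RR^M$ is a $C^1$ embedding, then for small $h$ the elementary cells
of $\bx^h$ are convex $N$-polytopes of the combinatorial type of the cube. They
intersect exactly as the cubes of $I_h$ do.
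\end{Cor}

For example, any $C^1$ coordinate system on a curved cube in $\RR^3$ is a limit
of structured meshes of convex hexahedra with planar faces. For $N\ge3$ there is
also a consequence for the initial value problem.

\begin{Cor}\label{cor:ivp}
Let $\mathbf g:I\to\RR^M$ be a conjugate net, let $\alpha<1/3$, and let $\ff$ be
any smooth map which agrees with $\mathbf g$ on the coordinate planes. There are
quadrilateral lattices which converge to $\ff$, while their initial surfaces
converge to those of $\mathbf g$, with convergence of the difference quotients
in the H\"older norm of exponent $\alpha$.
\end{Cor}

One may take $\mathbf g(u)=u$ and $\ff(u)=u+u_1u_2u_3\mathbf v$ with a small
vector $\mathbf v\neq0$. Thus the convergence theorem of \cite{BMS} has no
analogue for initial surfaces converging in $C^{1,\alpha}$ with $\alpha<1/3$,
even among embedded lattices with convex cells.

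The exponent in Theorem~\ref{th:flex} is the best possible.

\begin{Theo}[Rigidity]\label{th:rig}
A map $\ff\in C^2(I,\RR^M)$ is conjugate in each of the following cases.

a) There is a sequence of QLs with $h\to0$ and $\|\bx^h-\ff\|_h=o(h^{1/3})$.

b) There is a sequence of QLs with $h\to0$, $\|\bx^h-\ff\|_h\to0$ and
$[\delta\bx^h]_\alpha$ bounded for some $\alpha\in(1/3,1]$.

c) The map $\ff$ is a $C^1$ limit of conjugate maps which are bounded in
$C^{1,\alpha}$ for some $\alpha\in(1/3,1]$.
\end{Theo}

Corollary~\ref{cor:dense} is a density statement of the kind called an
$h$-principle \cite{Gromov}. The use of small fast oscillations comes from Nash
\cite{Nash}, and the contrast between low and high H\"older exponents is familiar
from isometric immersions \cite{CDS}. The difficulty here is that for $N\ge3$ a
generic QL admits no local corrections, since its initial surfaces fix it. We
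therefore put the oscillations into the data of an exact solution formula.

\section{Approximation by Fundamental Transforms}

\subsection{Grammian lattices}

All spaces below are Euclidean and finite dimensional. Let $\cE$ be such a space,
$\bA:\cE\to\RR^M$ a linear map and $\bb\in\cE$. Consider
\begin{equation}\label{eq:gram}
\bx=\bA\Om^{-1}\bb,\qquad\Om(u)=\Om_*-\sum_{j=1}^N\Gamma_j(u_j),
\end{equation}
where $\Om_*$ and $\Gamma_j(t)$ are operators on $\cE$ and $\Om(u)$ is
invertible. With increments of rank one, this is the formula of the vectorial
fundamental transformation \cite{MDS,DSM} for vanishing background data. We
include the short proof of the known fact that we need.

\begin{Prop}\label{pr:gram}
Suppose that $\delta_j\Gamma_j=q_jp_j$, with vectors $q_j(u_j)$ and covectors
$p_j(u_j)$. Then $\bx$ is a QL and satisfies (\ref{eq:lin}) with
\begin{equation}\label{eq:data}
\bX_j=\bA\Om^{-1}q_j,\qquad T_jH_j=p_j(T_j\Om)^{-1}\bb,\qquad
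T_jQ_{ij}=p_j(T_j\Om)^{-1}q_i .
\end{equation}
If instead $\Gamma_j'=q_jp_j$ with smooth $q_j$, $p_j$, then the equations
(\ref{eq:net}) hold with $\bX_j=\bA\Om^{-1}q_j$, $H_j=p_j\Om^{-1}\bb$ and
$\beta_{ij}=p_j\Om^{-1}q_i$.
\end{Prop}

\begin{proof}
We have $\delta_j\Om^{-1}=\Om^{-1}q_j\,p_j(T_j\Om)^{-1}$, and $q_i$ does not
depend on $u_j$ for $i\ne j$. This gives (\ref{eq:lin}), by which the elementary
quadrilateral lies in $\bx+\mathrm{span}(\bX_i,\bX_j)$. In the smooth case use
$\partial_j\Om^{-1}=\Om^{-1}q_jp_j\Om^{-1}$.
\end{proof}

Perturbations of $\Om$ will be controlled by the Woodbury identity, in the
following form.

\begin{Prop}\label{pr:wood}
Let $\Om_0$ be invertible, let $\Om=\Om_0-SWP$ and $B=P\Om_0^{-1}S$, and suppose
that $\vartheta=\|W\|\,\|B\|\le1/2$. Then $\Om$ is invertible,
$\|P\Om^{-1}S\|\le2\|B\|$, and
\[
\|\bA(\Om^{-1}-\Om_0^{-1})S\|\le2\vartheta\|\bA\Om_0^{-1}S\|,\qquad
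|P(\Om^{-1}-\Om_0^{-1})\bb|\le2\vartheta|P\Om_0^{-1}\bb| .
\]
\end{Prop}

\begin{proof}
We have $\det\Om=\det\Om_0\det(1-WB)\ne0$. The identities
$\Om\Om_0^{-1}S=S(1-WB)$ and $P\Om_0^{-1}\Om=(1-BW)P$ give
\[
\Om^{-1}S=\Om_0^{-1}S(1-WB)^{-1},\qquad P\Om^{-1}=(1-BW)^{-1}P\Om_0^{-1}.
\]
The estimates follow from the Neumann series.
\end{proof}

The plan is to write $\ff$ in the form (\ref{eq:gram}), with increments of
arbitrary rank, on a coarse lattice of mesh size $\eps$. Each increment is then
split into $\nu$ increments of rank one. A splitting chosen without care
produces a QL through the coarse points with no control on its edges. The
representation below is designed so that a single term of rank one accounts for
$\partial_j\ff$ up to a small error.

\subsection{An oscillating representation of the map}\label{sec:rep}

Fix $\ff$ as in (\ref{eq:sep}), let $\eps>0$ be small and put $\eta=\eps^{1/3}$.
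The constants in $O(\cdot)$, and the smallness required of $\eta$, depend only on
$N$, $\ell$ and $K$. For a function of one variable we write
$\dot g(t)=(g(t+\eps)-g(t))/\eps$.

We begin with a linear realization of the kind used in systems theory
\cite{FM}. Let $V$ have the orthonormal basis $b_{r,k}$, where $1\le r\le\ell$
and $0\le k\le N$. Define $\La_j(t):V\to V$, $a:V\to\RR^M$ and $b\in V$ by
\[
\La_j(t)b_{r,j-1}=\varphi_{rj}(t)b_{r,j},\qquad ab_{r,N}=\mathbf v_r,\qquad
b=\sum_rb_{r,0},
\]
with $\La_j$ and $a$ vanishing on the other basis vectors. Put
\[
G(u)=\Big(1-\sum_j\La_j(u_j)\Big)^{-1}=\sum_{k=0}^N\Big(\sum_j\La_j(u_j)\Big)^k .
\]
For $u\in I$ the operators $G$, $\dot\La_j$ and $\ddot\La_j$ are $O(1)$, and
\begin{equation}\label{eq:real}
\ff=aGb,\qquad\partial_j\ff=aG\La_j'Gb=aG\dot\La_jGb+O(\eps).
\end{equation}

Next let $\lambda=2\pi\lceil\eta^{-2}\rceil$ and
$\mu=(\eps/\sin\lambda\eps)^{1/2}$. Since $\lambda\eps=O(\eta)$, we have
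$\mu^2\le2/\lambda\le\eta^2$. Introduce the vector and the covector
\[
c(t)=\mu(\cos\lambda t,\sin\lambda t)^T,\qquad
c^*(t)=\mu(-\sin\lambda t,\cos\lambda t).
\]
They have norm at most $\eta$. Their first derivatives and difference quotients
are $O(\eta^{-1})$, and $c''=O(\eta^{-3})$. The formula
$c^*(t)c(t')=\mu^2\sin\lambda(t'-t)$ gives the exact relations
\begin{equation}\label{eq:cc}
c^*c=0,\qquad c^*\dot c=1,\qquad\dot c^*c=-1,\qquad\dot c^*\dot c=0 .
\end{equation}

Now let
\[
\cF=V\oplus(V\otimes\RR^2)^N,\qquad\cE=\RR\oplus\cF,\qquad\dim\cE=\nu .
\]
Elements of $\cE$ are written $(\sigma,s,m)$ with $m=(m_1,\dots,m_N)$, and
$e_0=(1,0,0)$. Operators on $V$ act on each $m_k$ through the first factor, and
$c^*$ acts as a map $V\otimes\RR^2\to V$. The inclusion of $V\otimes\RR^2$ as the
$j$-th component of $m$ is denoted by $\iota_j$. Define
\[
\Gamma_j^\circ(t)(\sigma,s,m)=\big(0,\ \La_js+\dot\La_jc^*m_j,\
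\La_jm+\sigma\,\iota_j(b\otimes c)\big),
\]
\[
\Om_\circ(u)=1-\sum_j\Gamma_j^\circ(u_j),\qquad\bA(\sigma,s,m)=as,\qquad
\bb=(1,b,0).
\]
Here and in the next formulas, omitted arguments are equal to $t$. Define
operators $S_j(t)$, $P_j(t)$ on $\cE$ and $Z_j(t)$ on $\cF$ by
\begin{align*}
S_j(\sigma,s,m)&=\big(0,\ \eta s,\ m+\sigma\,\iota_j(b\otimes\dot c)\big),\\
P_j(\sigma,s,m)&=\big(\sigma,\ \eta^{-1}(s+\dot c^*m_j),\ m\big),\\
Z_j(s,m)&=\big(\dot\La_js+\eta^{-1}\ddot\La_j\,c^*(t+\eps)m_j,\ \dot\La_jm\big).
\end{align*}
Then $Z_j=O(1)$ for $0\le t\le1$. The difference quotient of $\dot\La_jc^*$ is
$\dot\La_j\dot c^*+\ddot\La_jc^*(t+\eps)$, and therefore
\begin{equation}\label{eq:fact}
\dot\Gamma_j^\circ=S_j\,(1\oplus Z_j)\,P_j .
\end{equation}

\begin{Prop}\label{pr:key}
Let $u\in I$ and write $S_j=S_j(u_j)$, $P_j=P_j(u_j)$. The operator
$\Om_\circ(u)$ is invertible and $\bA\Om_\circ(u)^{-1}\bb=\ff(u)$. Moreover, for
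small $\eta$, every operator
\begin{equation}\label{eq:cell}
\Om=\Om_\circ(u)-\eps\sum_jS_jW_jP_j,\qquad W_j=O(1),
\end{equation}
is invertible and satisfies, for all $i$ and $j$, including $i=j$,
\begin{align}
\bA\Om^{-1}S_j&=\partial_j\ff(u)\,e_0^T+O(\eta),\label{eq:k1}\\
P_j\Om^{-1}\bb&=e_0+O(\eta),\label{eq:k2}\\
P_j\Om^{-1}S_i&=O(\eta^{-2}).\label{eq:k3}
\end{align}
\end{Prop}

\begin{proof}
The equation $\Om_\circ(\sigma,s,m)=(\bar\sigma,\bar s,\bar m)$ is triangular.
Its unique solution is
\[
\sigma=\bar\sigma,\qquad m_k=G\big(\bar m_k+\bar\sigma\,b\otimes c(u_k)\big),\qquad
s=G\Big(\bar s+\sum_k\dot\La_k(u_k)c^*(u_k)m_k\Big).
\]
We evaluate it on three kinds of right-hand side, using (\ref{eq:cc}).

1. For $\bb$ we get $\sigma=1$ and $m_k=Gb\otimes c(u_k)=O(\eta)$. Since
$c^*c=0$, we have $s=Gb$, so that $as=\ff(u)$. Since $\dot c^*c=-1$, we have
$s+\dot c^*(u_j)m_j=0$. Hence $P_j\Om_\circ^{-1}\bb=(1,0,m)=e_0+O(\eta)$.

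2. For $S_ie_0$ we get $\sigma=0$ and
$m=\iota_i(Gb\otimes\dot c(u_i))=O(\eta^{-1})$. Since $c^*\dot c=1$, we have
$s=G\dot\La_iGb=O(1)$, and $as=\partial_i\ff+O(\eps)$ by (\ref{eq:real}).
Furthermore $\dot c^*(u_j)m_j=0$ for every $j$: for $j\ne i$ because $m_j=0$, and
for $j=i$ because $\dot c^*\dot c=0$. Hence
$P_j\Om_\circ^{-1}S_ie_0=O(\eta^{-1})$.

3. For $S_i\xi$, with a unit vector $\xi\in\cF$, we have $\bar\sigma=0$,
$|\bar s|\le\eta$ and $|\bar m|\le1$. Thus $m=O(1)$ and, as $|c^*|\le\eta$, also
$s=O(\eta)$. Hence $as=O(\eta)$ and $P_j\Om_\circ^{-1}S_i\xi=O(\eta^{-2})$.

This proves (\ref{eq:k1})--(\ref{eq:k3}) for $\Om=\Om_\circ$. For the general
case apply Proposition~\ref{pr:wood} to the block row $S=(S_1,\dots,S_N)$, the
block column $P$ formed by the $P_j$, and $W=\eps\,\mathrm{diag}(W_1,\dots,W_N)$.
Then $\vartheta=O(\eps\eta^{-2})=O(\eta)$, while $\bA\Om_\circ^{-1}S$ and
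$P\Om_\circ^{-1}\bb$ are $O(1)$.
\end{proof}

By a \emph{coarse cell} we mean a cube $u^\circ+[0,\eps]^N$ with
$u^\circ\in I\cap(\eps\ZZ)^N$. These cells cover $I$, and the lattices and nets
below are defined on their union.

\subsection{The approximating lattices}\label{sec:latt}

We prove part i) of Theorem~\ref{th:flex}. Let $\eps=\nu h$. As
$\dim\cF=\nu-1$, the vertices $e_1,\dots,e_\nu\in\cF$ of a regular simplex of
suitable size satisfy
\[
\sum_{l=1}^\nu e_l=0,\qquad\frac1\nu\sum_{l=1}^\nu e_le_l^T=1_\cF,\qquad
|e_l|^2=\nu-1 .
\]
For $t\in\eps\ZZ$ and $1\le l\le\nu$, assign to the step from $t+(l-1)h$ to
$t+lh$ in the $j$-th direction the data
\begin{equation}\label{eq:qp}
q_j=S_j(t)\big(e_0+Z_j(t)e_l\big),\qquad p_j=(e_0+e_l)^TP_j(t).
\end{equation}
Define $\Gamma_j$ by $\Gamma_j(0)=\Gamma_j^\circ(0)$ and
$\delta_j\Gamma_j=q_jp_j$, and put $\Om=1-\sum_j\Gamma_j$. We have
\[
\frac1\nu\sum_{l=1}^\nu(e_0+Z_je_l)(e_0+e_l)^T=1\oplus Z_j ,
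\]
so (\ref{eq:fact}) shows that $\Gamma_j=\Gamma_j^\circ$ on $\eps\ZZ$.

At every lattice point of the coarse cell with corner $u^\circ$, the operator
$\Om$ has the form (\ref{eq:cell}) with $u=u^\circ$. Indeed, each $W_j$ is a
partial sum of the last displayed sum. Hence $\Om$ is invertible, and by
Proposition~\ref{pr:gram} the map $\bx=\bA\Om^{-1}\bb$ is a QL. It satisfies
$\bx(u^\circ)=\ff(u^\circ)$.

Consider an edge of this cell in the $j$-th direction. Apply (\ref{eq:k1}) at its
initial point and (\ref{eq:k2}) at its final point. Since $\cF$ is orthogonal to
$e_0$, formulas (\ref{eq:data}) and (\ref{eq:qp}) give
\[
\bX_j=\partial_j\ff(u^\circ)+O(\eta),\qquad T_jH_j=1+O(\eta).
\]
Thus $\delta_j\bx=\partial_j\ff+O(\eta)$ on the cell. Summing along edges from
$u^\circ$ gives $\bx-\ff=O(\eps\eta)$. Therefore $\|\bx-\ff\|_h=O(h^{1/3})$. For
distinct points of $I_h$ we have $h\le|u-u'|\le\sqrt N$, so that
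\[
|\delta_j\bx(u)-\delta_j\bx(u')|=O\big(h^{1/3}+|u-u'|\big)=O\big(|u-u'|^{1/3}\big).
\]

Finally, $\nu$ and the norms of $a$, $b$, $G$, $\dot\La_j$, $\ddot\La_j$, $e_l$
are bounded by polynomials in $\ell$ and $K$ depending only on $N$. Every constant
above, including the one in the condition $\vartheta\le1/2$, arises from these by
a number of sums and products bounded in terms of $N$. This gives the stated form
of $C$. \qed

\subsection{The approximating conjugate nets}

We prove part ii). Fix a smooth function $e:[0,1]\to\cF$, vanishing near both
endpoints, with $\int e=0$ and $\int ee^T=1_\cF$. For its components one can take
normalized functions of mean zero with disjoint supports. For $t\in\eps\ZZ$ and
$0\le\theta\le1$ define elements of $\cF$ by
\begin{align*}
g_j(\theta)&=\Big(0,\ \iota_j\big(b\otimes(c'(t+\eps\theta)-\dot c(t))\big)\Big),\\
\xi_j(\theta)&=g_j(\theta)+\Big(Z_j(t)-\int_0^1g_je^T\Big)e(\theta).
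\end{align*}
Since $\eps c''=O(1)$, the functions $g_j$, $\xi_j$ and their
$\theta$-derivatives are $O(1)$. Since $\int g_j=0$, we have $\int\xi_j=0$, and
by construction $\int\xi_je^T=Z_j$. Put
\[
q_j(t+\eps\theta)=S_j(t)\big(e_0+\xi_j(\theta)\big),\qquad
p_j(t+\eps\theta)=\big(e_0+e(\theta)\big)^TP_j(t).
\]
Near the points of $\eps\ZZ$ these formulas reduce to
$q_j=(0,0,\iota_j(b\otimes c'))$ and $p_j=e_0^T$, so $q_j$ and $p_j$ are smooth.

Define $\Gamma_j$ by $\Gamma_j(0)=\Gamma_j^\circ(0)$ and $\Gamma_j'=q_jp_j$. As
$\int(e_0+\xi_j)(e_0+e)^T=1\oplus Z_j$, we again have $\Gamma_j=\Gamma_j^\circ$
on $\eps\ZZ$, and $\Om=1-\sum_j\Gamma_j$ has the form (\ref{eq:cell}) throughout
each coarse cell. By Propositions~\ref{pr:gram} and~\ref{pr:key}, the map
$\bx=\bA\Om^{-1}\bb$ is a conjugate net which agrees with $\ff$ at the coarse
points, with $\bX_j=\partial_j\ff+O(\eta)$ and $H_j=1+O(\eta)$. Thus
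$\|\bx-\ff\|_{C^1}=O(\eta)$.

For the second derivatives we use
\begin{align*}
\partial_i\bX_j&=(p_i\Om^{-1}q_j)\bX_i+\bA\Om^{-1}\partial_iq_j,\\
\partial_iH_j&=(p_j\Om^{-1}q_i)H_i+(\partial_ip_j)\Om^{-1}\bb .
\end{align*}
The first terms are $O(\eta^{-2})$ by (\ref{eq:k3}). The second terms occur only
for $i=j$. Since $d\xi_j/d\theta$ and $de/d\theta$ lie in $\cF$, they are
$O(\eta/\eps)=O(\eta^{-2})$ by (\ref{eq:k1}) and (\ref{eq:k2}). So
$\|\bx-\ff\|_{C^2}=O(\eta^{-2})$, and interpolation gives
\[
\|\bx-\ff\|_{C^{1,\alpha}}=O(\eta^{1-\alpha}\eta^{-2\alpha})=O(\eps^{1/3-\alpha}).
\]

For part iii), recall that $\lambda\in2\pi\ZZ$. Under the stated hypotheses
$\Gamma_j^\circ$, $q_j$ and $p_j$ have period $1$ in both constructions, and
$\Gamma_j(1)=\Gamma_j^\circ(1)=\Gamma_j(0)$. Hence $\Om$ and $\bx$ are periodic.
This completes the proof of Theorem~\ref{th:flex}. \qed

\begin{Rem}
For fixed $\eps$, replacing $q_j$ and $p_j$ by uniformly close polynomials changes
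$\bx$ by an arbitrarily small amount in $C^1(I)$ and makes it rational. So even
the rational conjugate nets are dense in $C^1(I,\RR^M)$.
\end{Rem}

\subsection{General maps, convex cells and initial data}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Polynomial maps are dense in $C^1(I,\RR^M)$, and trigonometric polynomial maps
are $C^1$-dense on the torus. The convergence statements follow from
Theorem~\ref{th:flex} by a diagonal argument.

If $\ff$ is smooth, extend it to a smooth map of period $2$ in each variable. Let
$\ff_k$ be its Fourier partial sum of degree at most $k$ in each variable. This
map is separable with $\ell\le(2k+1)^N$ and $K=O(k^2)$, and
$\|\ff-\ff_k\|_{C^1}=O(k^{-p})$ for every $p$. Take $k=\lceil h^{-\theta}\rceil$
with a small $\theta>0$. For small $h$, part i) of the theorem applies to $\ff_k$
and gives
\[
\|\bx-\ff\|_h=O\big(k^{C'}h^{1/3}+k^{-p}\big),
\]
where $C'$ depends only on $N$. It remains to choose $\theta C'\le1/3-\gamma$ and
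then $p\ge\gamma/\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
After translation and scaling by $1/h$, the vertices of a cell are uniformly close
to those of the parallelepiped spanned by the vectors $\partial_j\ff(u)$. These
parallelepipeds form a compact nondegenerate family. In particular any three
vertices of an elementary quadrilateral span a plane, which contains the fourth.
By induction, the vertices of each $k$-face span an affine $k$-space. So the cell
lies in an affine $N$-space, and its vertices are the intersection points of $2N$
hyperplanes of that space, close to those of the parallelepiped. A simple polytope
keeps its combinatorial type under small motions of its facet hyperplanes. This
proves the first statement.

Let $\tilde\bx$ be the piecewise multilinear interpolant of $\bx^h$. The Lipschitz
constant of $\tilde\bx-\ff$ tends to zero, while
$|\ff(u)-\ff(u')|\ge c_0|u-u'|$ for some $c_0>0$. So $\tilde\bx$ is injective for
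small $h$. It maps each face of the grid into the corresponding convex face. By
induction on the dimension it maps boundary homeomorphically onto boundary, and
hence the face onto the face. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ivp}]
Apply Corollary~\ref{cor:dense} to $\ff$ with $\alpha<\gamma<1/3$. Distinct
lattice points are at least $h$ apart, so the H\"older seminorm of
$\delta_j\bx^h-\partial_j\ff$ is $O(h^{\gamma-\alpha})$. Now restrict to the
coordinate planes, where $\ff=\mathbf g$.
\end{proof}

\section{Rigidity above the Exponent $1/3$}

We attach to each square a quantity which measures its nonplanarity and is
additive up to a cubic error. The errors are then summed over dyadic scales, as in
Young's integral \cite{Young} and its multidimensional version \cite{Zust}.

\subsection{The planarity defect}

Let $\by=(w^1,w^2,z)$ be a $C^1$ map of a plane domain to $\RR^3$, or a
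two-dimensional lattice extended linearly along its edges. In this Section lower
indices denote derivatives. Squares have sides parallel to the axes and, for a
lattice, are unions of elementary squares.

For a function $g$ on the boundary of a square $R$, let $\langle g\rangle_1$ be
its integral over the top side minus its integral over the bottom side. Let
$\langle g\rangle_2$ be the same difference for the right and left sides. For
any component $\phi$ of $\by$,
\[
\langle\phi_1\rangle_1=\langle\phi_2\rangle_2=D(\phi),
\]
where $D(\phi)$ is the alternating sum of the values of $\phi$ at the four
corners. Put
\[
J(\by,R)=D(z)-\big\langle z_1(w^1_1-1)\big\rangle_1
-\big\langle z_2(w^2_2-1)\big\rangle_2 .
\]
For fixed $\by$ this expression is additive under subdivision of $R$.

Let $E$ be the $3\times2$ matrix formed by the first two standard basis vectors.
Consider a map or lattice $\bx$ whose derivatives $\bx_1$, $\bx_2$ stay in a fixed
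small neighbourhood of the columns of $E$. Let $F=(\bx_1,\bx_2)$ at the lower left
corner of $R$, with upper $2\times2$ block $F_w$ and last row $F_z$. Composing
$\bx$ with the linear map
\[
(w,z)\mapsto\big(F_w^{-1}w,\ z-F_zF_w^{-1}w\big)
\]
gives a map $\bx^R$ with derivative $E$ at that corner.

\begin{Def}
The planarity defect of $\bx$ on $R$ is $J(R)=J(\bx^R,R)$.
\end{Def}

If $R$ is an elementary square of a QL, then the last component of $\bx^R$ is
constant on $R$, and $J(R)=0$. If $\bx$ is of class $C^2$ and $R$ has side
$r\to0$, then, locally uniformly,
\begin{equation}\label{eq:Jsmooth}
J(R)=r^2z_{12}+o(r^2),
\end{equation}
where $z_{12}$ is the mixed derivative of the last component of $\bx^R$ at the
corner. Indeed $D(z)=\iint_R z_{12}$, and the other two terms are $O(r^3)$. For a
conjugate map the coefficient $z_{12}$ in (\ref{eq:Jsmooth}) vanishes.

\begin{Prop}\label{pr:add}
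Let a square $R$ of side $r$ be divided into four equal squares $R'$. If $\bx_1$
and $\bx_2$ have oscillation at most $\omega$ on $R$, then, with an absolute
constant $C$,
\[
|J(R)|\le(1+C\omega)\sum_{R'}|J(R')|+Cr\omega^3 .
\]
\end{Prop}

\begin{proof}
We may assume $\omega\le1$. Fix $R'$ and write $\bx^{R'}=(w,z)$ and
$\bx^R=(\tilde w,\tilde z)$. Then
\[
\tilde w=(1+B)w,\qquad\tilde z=z+s^1w^1+s^2w^2,
\]
with a constant matrix $B=O(\omega)$ and constants $s^j=O(\omega)$. On $R'$ the
derivatives of $(w,z)$ differ from the columns of $E$ by $O(\omega)$. Hence, for
$j=1,2$,
\[
\tilde z_j=z_j+s^j+O(\omega^2),\qquad
\tilde w^j_j-1=(w^j_j-1)+B^{jj}+O(\omega^2),
\]
and so
\[
\tilde z_j(\tilde w^j_j-1)=z_j(w^j_j-1)+s^jw^j_j+B^{jj}z_j+\mathrm{const}
+O(\omega^3).
\]
Apply $\langle\cdot\rangle_j$ on $R'$. The constant drops out. The terms
$s^jD(w^j)$ cancel against the same terms in
$D(\tilde z)=D(z)+\sum_js^jD(w^j)$. Therefore
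\[
J(\bx^R,R')=J(R')-(\mathrm{tr}\,B)\,D(z)+O(r\omega^3).
\]
By definition $D(z)=J(R')+O(r\omega^2)$. Substitute this and sum over the four
squares.
\end{proof}

\subsection{Proof of the rigidity theorem}

Suppose that $\ff$ is not conjugate. After relabelling, $\partial_1\ff$,
$\partial_2\ff$ and $\partial_1\partial_2\ff$ are linearly independent at an
interior point $u^*$. Compose all maps with a linear map $\RR^M\to\RR^3$ taking
these vectors to the standard basis. This preserves planarity and conjugacy. Near
$u^*$, and far enough along the approximating sequence, the derivatives in the
first two directions are close to the columns of $E$.

Fix a small $r_0>0$. In cases a) and b) take a lattice square $R$ parallel to the
$(u_1,u_2)$ plane, of side $r=2^kh\in(r_0/2,r_0]$, whose lower left corner tends
to $u^*$ as $h\to0$. Put $r_{(l)}=2^{-l}r$. Let $\omega_l$ bound the oscillation
of the first derivatives on the dyadic subsquares of side $r_{(l)}$, and let $y_l$
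be the maximum of $|J|/r_{(l)}^2$ over these subsquares.
Proposition~\ref{pr:add} gives
\[
y_l\le(1+C\omega_l)\,y_{l+1}+C\omega_l^3/r_{(l)} ,
\]
and $y_k=0$ by planarity. Consequently
\begin{equation}\label{eq:sum}
\frac{|J(R)|}{r^2}\le C\exp\Big(C\sum_{l<k}\omega_l\Big)
\sum_{l<k}\frac{\omega_l^3}{r_{(l)}} .
\end{equation}
In case c) take the square with corner $u^*$ and side $r=r_0$. For each map of the
sequence, $y_l\to0$ by (\ref{eq:Jsmooth}), so (\ref{eq:sum}) holds with
$k=\infty$.

In cases b) and c) we can take $\omega_l=O(r_{(l)}^\alpha)$. The right-hand side
of (\ref{eq:sum}) is then $O(r_0^{3\alpha-1})$. In case a) we can take
$\omega_l=O(r_{(l)}+d_h)$, where $d_h=\|\bx^h-\ff\|_h=o(h^{1/3})$. Then
$\sum\omega_l=O(r_0+d_h\log(1/h))$ stays bounded, and the right-hand side is
\[
O(r_0^2+d_h^3/h)=O(r_0^2)+o(1).
\]

Pass to a subsequence along which $r\to r_*\in[r_0/2,r_0]$. The first derivatives
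converge uniformly, so $J(R)$ tends to the defect $J_{\ff}(R_*)$ of $\ff$ on the
square $R_*$ with corner $u^*$ and side $r_*$. The constants in the bounds above
do not depend on $r_0$, so $J_{\ff}(R_*)/r_*^2\to0$ as $r_0\to0$. By
(\ref{eq:Jsmooth}) and our normalization, the same ratio tends to $1$. This
contradiction proves Theorem~\ref{th:rig}. \qed

\begin{Rem}
At $\alpha=1/3$, Theorem~\ref{th:flex} gives conjugate nets that are bounded in
$C^{1,1/3}$. We do not decide whether a map that is not conjugate can be
approximated in the $C^{1,1/3}$ norm itself.
\end{Rem}

\section{Reductions}

\subsection{The symmetric lattice}

The symmetric lattice was introduced in \cite{DS00}. By the local
characterization given there (see also \cite[Section~4.1]{DS99}), a QL is
symmetric exactly when its rotation coefficients satisfy
\begin{equation}\label{eq:symm}
(T_iQ_{ji})(T_jQ_{kj})(T_kQ_{ik})=(T_jQ_{ij})(T_iQ_{ki})(T_kQ_{jk})
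\end{equation}
for all distinct $i,j,k$. In keeping with the description in \cite{DS00} by
symmetric potential matrices, symmetric operators $\Om$ give symmetric lattices.

\begin{Prop}\label{pr:symm}
Suppose that, in Proposition~\ref{pr:gram}, $\Om$ is symmetric and
$q_j=\kappa_jp_j^T$ with $\kappa_j(u_j)=\pm1$. Then (\ref{eq:symm}) holds.
\end{Prop}

\begin{proof}
Put $\tau=\det\Om$ and
$\rho_j=\kappa_jT_j\tau/\tau=\kappa_j(1-hp_j\Om^{-1}q_j)\ne0$. Since
$p_j(T_j\Om)^{-1}=(1-hp_j\Om^{-1}q_j)^{-1}p_j\Om^{-1}$, the quantity
\[
\rho_jT_jQ_{ij}=\kappa_i\kappa_j\,p_j\Om^{-1}p_i^T
\]
is symmetric in $i$ and $j$. Hence the two sides of (\ref{eq:symm}) agree after
multiplication by $\rho_i\rho_j\rho_k$.
\end{proof}

\begin{Theo}\label{th:symm}
Parts i) and iii) of Theorem~\ref{th:flex} hold with symmetric lattices when $\nu$
is replaced by $2\nu$. Consequently the lattices in
Corollaries~\ref{cor:dense}--\ref{cor:ivp} can be chosen symmetric.
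\end{Theo}

\begin{proof}
Carry out the construction of Section~\ref{sec:latt} with mesh size $2h$, so that
$\eps=2\nu h$. That construction does not need the reciprocal of the mesh size to
be an integer. On $\cE\oplus\cE$ put
\[
\hat\Om=\begin{pmatrix}0&\Om^T\\ \Om&0\end{pmatrix},\qquad\hat\bA=(\bA,0),\qquad
\hat\bb=\begin{pmatrix}0\\ \bb\end{pmatrix},\qquad
g_j^\pm=\begin{pmatrix}p_j^T\\ \pm q_j\end{pmatrix}.
\]
Then $\hat\bA\hat\Om^{-1}\hat\bb=\bA\Om^{-1}\bb$. Over a step of length $2h$ in
the $j$-th direction, $\hat\Om$ decreases by
\[
h\,g_j^+(g_j^+)^T-h\,g_j^-(g_j^-)^T .
\]
Divide this step into two steps of length $h$, with data
$\hat q_j=\kappa g_j^\kappa$ and $\hat p_j=(g_j^\kappa)^T$, first for $\kappa=+$
and then for $\kappa=-$. This extends $\hat\Om$ to the lattice of mesh size $h$ as
a symmetric operator of the form (\ref{eq:gram}), with data as in
Proposition~\ref{pr:symm}. Periodicity, if present, is preserved.

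It remains to check invertibility and to estimate the edges. At the lower corner
of an elementary cube of side $2h$, formulas (\ref{eq:k1})--(\ref{eq:k3}) give
\begin{align*}
\hat\bA\hat\Om^{-1}(\kappa g_j^\kappa)&=\bA\Om^{-1}q_j=\partial_j\ff+O(\eta),\\
(g_j^\kappa)^T\hat\Om^{-1}\hat\bb&=p_j\Om^{-1}\bb=1+O(\eta),\\
(g_i^\kappa)^T\hat\Om^{-1}g_j^{\kappa'}&=\kappa'p_i\Om^{-1}q_j
+\kappa\,p_j\Om^{-1}q_i=O(\eta^{-2}).
\end{align*}
At the other points of the refined cube, $\hat\Om$ differs from its value at this
corner by $-SWS^T$. Here $S$ has the $2N$ columns $g_j^\pm$, and $W$ is diagonal
with entries $0$ or $\pm h$. Proposition~\ref{pr:wood} applies with
$\vartheta=O(\eta)$. So $\hat\Om$ is invertible throughout the cube, and the
left-hand sides of the first two formulas change by $O(\eta)$ only. By
Proposition~\ref{pr:gram}, the lattice $\hat\bx=\hat\bA\hat\Om^{-1}\hat\bb$
satisfies $\delta_j\hat\bx=\partial_j\ff+O(\eta)$. The remaining estimates follow
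as in Section~\ref{sec:latt}.
\end{proof}

\begin{Rem}
The signs $\kappa_j$ alternate along each lattice direction. This is permitted by
(\ref{eq:symm}), and the proof uses it. We make no density claim for smooth nets
with $\beta_{ij}=\beta_{ji}$.
\end{Rem}

\subsection{The circular and Egorov lattices}

Corollary~\ref{cor:dense} does not extend to the circular reduction of
\cite{DS99}, and hence not to the Egorov reduction either. Suppose that circular
lattices $\bx^h$ satisfy $\|\bx^h-\ff\|_h\to0$ for an immersion $\ff$. Their
elementary quadrilaterals, scaled by $1/h$, converge to the nondegenerate
parallelograms spanned by $\partial_i\ff$ and $\partial_j\ff$. These
parallelograms are then inscribed in circles, so they are rectangles, and
$\partial_i\ff\cdot\partial_j\ff=0$ for $i\ne j$. Circularity therefore constrains
the $C^1$ limit, whereas planarity and symmetry do not.

\end{document}
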